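\documentclass[12pt,a4paper]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1\ }}{\hfill$\Box$\smallskip}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\lt}[1]{\overleftarrow{#1}}
\title{From alternating sign matrices to tournaments\\ by rotating arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A square matrix of 0s, 1s and $-1$s is an \emph{alternating sign matrix} if,
along every row and column, the nonzero entries read $1,-1,1,\ldots,-1,1$.
The smallest one that is not a permutation matrix is
\begin{equation}\label{exASM}
\left(\begin{array}{rrr}
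0& 1&0\\
1&-1&1\\
0& 1&0
\end{array}\right).
\end{equation}
Let $V_j(A)$ count the $-1$s in column $j$ of such a matrix~$A$. Among the
zeros of that column for which the entries above sum to~1, let $SE_j(A)$ and
$SW_j(A)$ count those for which the entries to the left sum to 0 and to~1
respectively. (The names come from square ice.) Then
\begin{equation}\label{Id}
\prod_{1\le i<j\le n}(x_i+y_j)
=\sum_A\prod_{j=1}^n x_j^{SE_j(A)}y_j^{SW_j(A)}(x_j+y_j)^{V_j(A)},
\end{equation}
where $A$ runs over the $n$-by-$n$ alternating sign matrices. The matrix
(\ref{exASM}), for instance, contributes $x_1(x_2+y_2)y_3$.

The case $y_j=\lambda x_j$ of (\ref{Id}) goes back to Robbins and
Rumsey~\cite{RR}, and Bressoud~\cite{Br} posed the problem of proving it
bijectively. Chapman~\cite{Ch} solved this problem, for all of~(\ref{Id}), by
constructing a weight-preserving bijection between oriented complete monotone
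triangles and tournaments. His proof passes through hybrid triangles subject
to three admissibility conditions, and checks case by case that his operations
preserve them. Hamel and King~\cite{HK} later proved a more general identity
by jeu de taquin. There are also related bijections for domino tilings of the
Aztec diamond, by shuffling~\cite{EKLP}, by combing lattice paths~\cite{BvL}
and by growth diagrams~\cite{BBBCCV}.

We give a short, self-contained proof of Chapman's theorem, with an explicit
bijection. It repeats two steps: move each entry of the triangle half a unit
in the direction of its arrow, and then rotate the arrows among equal entries.
The first step is justified by a substitution in one inequality, and the
second by comparing two neighbouring entries. The reduction of the order by
one at each round follows an idea of Elkies, Kuperberg, Larsen and
Propp~\cite[\S3]{EKLP}. Section~\ref{remarks} describes what is borrowed and
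what has been simplified.

\section{Triangles}

A \emph{triangle} is an array of numbers with $k$ entries in its $k$-th row.
Throughout, $v$ denotes an entry above the bottom row, and $u$ and $w$ denote
its two lower neighbours:
$$\begin{array}{ccc}
 &v& \\
u& &w
\end{array}.$$
The triangle is \emph{monotone} if its rows increase strictly and
$u\le v\le w$ everywhere. A monotone triangle of integers with bottom row
$1,2,\ldots,n$ is \emph{complete} of order~$n$. To \emph{orient} it is to put
an arrow, pointing left or right, on every entry $v$ above the bottom row, in
such a way that the arrow points right if $v=u$ and left if $v=w$. An arrow on
an entry $i$ has weight $x_i$ if it points right and $y_i$ if it points left.
The weight of the triangle is the product of the weights of its arrows. As
in~\cite{Ch}, $\co_n$ is the set of oriented complete monotone triangles of
order~$n$.

Let $\ct_n$ be the set of tournaments, that is, orientations of the complete
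graph, on the points $1,2,\ldots,n$ of the number line. An edge leaving $i$
has weight $x_i$ if it points right and $y_i$ if it points left. The weight of
a tournament is the product of the weights of its edges.

\begin{thm}[Chapman]\label{main}
The sets $\co_n$ and $\ct_n$ are in weight-preserving bijection.
\end{thm}

To deduce (\ref{Id}), note that its left side is the total weight of~$\ct_n$.
For the right side, use the standard bijection between alternating sign
matrices and complete monotone triangles \cite[\S4]{EKLP}, in which row $k$ of
the triangle lists the columns whose first $k$ entries sum to~1. An entry
$v=j$ in row $k<n$ corresponds to the matrix entry in position $(k+1,j)$. This
is counted by $SE_j$ if $v=u$, by $SW_j$ if $v=w$, and by $V_j$ otherwise. So
the right side is the total weight of~$\co_n$.

For the proof we shall need half-integer entries. Fix~$n$. For $0\le t<n$ let
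$S_t$ be the row of $n-t$ numbers
$$1+\tfrac t2,\quad 2+\tfrac t2,\quad\ldots,\quad n-\tfrac t2,$$
and let a \emph{$t$-triangle} be any triangle with bottom row $S_t$ and
entries in $\Z+\frac t2$. If an entry $z$ carries an arrow, put
$\si(z)=\frac12$ when it points right and $\si(z)=-\frac12$ when it points
left. Let $\cf_t$ be the set of $t$-triangles, with an arrow on every entry
above the bottom row, that satisfy everywhere the \emph{forward} condition
\begin{equation}\label{F}
u<v+\si(v)<w.\tag{F}
\end{equation}
Let $\cb_t$ be the set of $t$-triangles, with an arrow on every entry
including those of the bottom row, that satisfy everywhere the
\emph{backward} condition
\begin{equation}\label{B}
u-\si(u)<v<w-\si(w).\tag{B}
\end{equation}

All these triangles are monotone. Indeed their entries differ by integers, so
either condition gives $u\le v\le w$. The rows increase strictly under
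(\ref{F}) because $u<w$. They do so under (\ref{B}) because two adjacent
entries above the bottom row are strictly separated by $z-\si(z)$, where $z$
is their common lower neighbour.

In a monotone triangle of integers, (\ref{F}) says just that the arrow on $v$
points right if $v=u$ and left if $v=w$. Hence $\cf_0=\co_n$. At the other
extreme, $\cf_{n-1}$ has a single member, with one entry and no arrows.

\section{The algorithm}

Let $1\le t<n$. To \emph{move} a triangle in $\cf_{t-1}$, delete its bottom
row and replace every remaining entry $z$ by $z'=z+\si(z)$, keeping its arrow.

\begin{lem}\label{move}
Moving is a bijection from $\cf_{t-1}$ to $\cb_t$.
\end{lem}
\begin{pf}
Moving is undone by subtracting $\si$ from each entry and restoring the row
$S_{t-1}$, so we need only compare the conditions. When $u$ and $w$ are in the
bottom row, $w=u+1$ and (\ref{F}) says that $v'=u+\frac12$. Together these
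instances of (\ref{F}) say that the new bottom row is~$S_t$. Every other
instance of (\ref{F}) can be written
$$u'-\si(u')<v'<w'-\si(w'),$$
which is (\ref{B}) for the new triangle.
\end{pf}

Now take a monotone $t$-triangle with an arrow on every entry. For each
number~$c$, list the entries equal to $c$ from top to bottom; there is at most
one in each row. To \emph{rotate} the triangle, give each entry the arrow of
the next entry in its list, and give the last entry the arrow of the first.
The numbers themselves do not change.

\begin{lem}\label{rotate}
Rotating, and then detaching the arrows from the bottom row, is a bijection
from $\cb_t$ to $\cf_t\times\{\leftarrow,\rightarrow\}^{n-t}$.
\end{lem}
\begin{pf}
Fix a monotone $t$-triangle. Rotation permutes the ways of putting arrows on
all its entries, and (\ref{F}) does not involve the arrows of the bottom row.
So it suffices to show that (\ref{B}) holds before rotation exactly when
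(\ref{F}) holds after it. Writing $\si$ for the old arrows and $\tau$ for the
new, we have
$$u-\si(u)<v\iff u<v+\tau(v).$$
For if $u<v$ then both sides are true, while if $u=v$ then $u$ comes next
after $v$ in their list, so that $\tau(v)=\si(u)$. For the same reason
$v<w-\si(w)$ if and only if $v+\tau(v)<w$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Start with a triangle in $\co_n=\cf_0$. In round~$t$, for $t=1,\ldots,n-1$,
move it, rotate it and detach the arrows from its bottom row~$S_t$. Since
$\cf_{n-1}$ has one member, the lemmas show that this is a bijection from
$\co_n$ to the set of all ways of choosing an arrow for each entry of each of
$S_1,\ldots,S_{n-1}$. The entries of $S_t$ are the midpoints $\frac12(i+j)$ of
the pairs $1\le i<j\le n$ with $j-i=t$. Directing the edge between $i$ and $j$
along the arrow detached from its midpoint in round $j-i$, we obtain a
bijection $\Phi:\co_n\to\ct_n$.

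Each arrow of the original triangle is detached exactly once. Until then, the
number under it changes by $\frac12$ in the arrow's own direction at each
move, and is unchanged by rotation. So the arrow detached from $\frac12(i+j)$
in round $j-i$ began on an entry $i$ if it points right, and on an entry $j$
if it points left. In both cases it began on the tail of the edge that it
becomes, and so has the same weight as that edge.
\end{pf}

To compute $\Phi^{-1}$, begin with the single entry $\frac12(n+1)$. For
$t=n-1,\ldots,1$, copy the directions of the edges of length $t$ onto the
bottom row, rotate backwards, subtract $\si$ from each entry and append the
row~$S_{t-1}$.

\section{An example}

To allow comparison, we take the triangle treated in \cite[\S4]{Ch}:
$$\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
 &    &    &    &\lt4&    &    &    & \\
 &    &    &\lt3&    &\rt4&    &    & \\
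 &    &\lt2&    &\rt3&    &\lt5&    & \\
 &\rt1&    &\lt3&    &\lt4&    &\lt5& \\
1&    &2   &    &3   &    &4   &    &5
\end{array}.$$
Its weight is $x_1x_3x_4y_2y_3^2y_4^2y_5^2$. Below, the result of moving is on
the left and the result of then rotating is on the right. Round~1 gives
$$\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccc}
        &        &        &\lt{3.5}&        &        &\\
        &        &\lt{2.5}&        &\rt{4.5}&        &\\
        &\lt{1.5}&        &\rt{3.5}&        &\lt{4.5}&\\
\rt{1.5}&        &\lt{2.5}&        &\lt{3.5}&        &\lt{4.5}
\end{array}
\qquad\qquad
\begin{array}{ccccccc}
        &        &        &\rt{3.5}&        &        &\\
        &        &\lt{2.5}&        &\lt{4.5}&        &\\
        &\rt{1.5}&        &\lt{3.5}&        &\lt{4.5}&\\
\lt{1.5}&        &\lt{2.5}&        &\lt{3.5}&        &\rt{4.5}
\end{array}$$
and the bottom row supplies the edges $1\leftarrow2$, $2\leftarrow3$,
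$3\leftarrow4$ and $4\rightarrow5$. Round~2 gives
$$\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc}
    &    &\rt4&    &\\
    &\lt2&    &\lt4&\\
\rt2&    &\lt3&    &\lt4
\end{array}
\qquad\qquad
\begin{array}{ccccc}
    &    &\lt4&    &\\
    &\rt2&    &\lt4&\\
\lt2&    &\lt3&    &\rt4
\end{array}$$
and the edges $1\leftarrow3$, $2\leftarrow4$ and $3\rightarrow5$. In round~3
moving gives
$$\setlength{\arraycolsep}{2pt}
\begin{array}{ccc}
        &\lt{3.5}&\\
\rt{2.5}&        &\lt{3.5}
\end{array}$$
and rotation has no effect, so we get $1\rightarrow4$ and $2\leftarrow5$.
Round~4 leaves $\lt3$, which is the edge $1\leftarrow5$. These ten edges have
weight
$$(y_2y_3y_4x_4)(y_3y_4x_3)(x_1y_5)(y_5),$$
as required. Chapman's map produces a tournament containing $1\rightarrow5$,
so it differs from~$\Phi$.

\section{Remarks}\label{remarks}

The argument also gives the extension to an arbitrary bottom row in
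\cite[\S5]{Ch}. Lemma~\ref{rotate} uses only that the bottom row increases
strictly. In Lemma~\ref{move}, the lowest instances of (\ref{F}) say in
general that the new bottom row strictly interlaces the old one. So we record
the successive bottom rows along with their arrows. The oriented monotone
triangles of integers with a given bottom row $S$ of length $n$ then
correspond bijectively to the triangles with bottom row~$S$, with row $n-t$ in
$\Z+\frac t2$, with $u<v<w$ everywhere, and with arbitrary arrows above the
bottom row. Weight is preserved if an arrow on the entry $c$ of row $n-t$ is
given weight $x_{c-t/2}$ when it points right and $y_{c+t/2}$ when it points
left.

Several ingredients of the proof have precedents. Our half-integer entries are
the averages of Chapman's left and right values. Permuting two kinds of letter
within a tableau is familiar from tableau switching~\cite{BSS}. The triangles
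before and after a move play the part of a compatible pair of alternating sign
matrices \cite{RR,EKLP}. The first proof of the Aztec diamond theorem
in~\cite{EKLP} counts such pairs in two ways, using height functions and a
table of six local configurations to find which choices are free. Fendler and
Grieser~\cite{FG} replace the height functions by fields of arrows, again with
six local configurations. Both arguments go on to show that each line of the
configuration has one more free choice in one count than in the other. A
bijective version must then match up the free choices, as domino shuffling and
the dual Cauchy rule of~\cite{BBBCCV} do. Rotation induces a matching of this
kind, so $\Phi$ should be regarded as a form of shuffling.

The simplification lies in never having to find, count or match the free
choices. Written as (\ref{F}) and~(\ref{B}), the two descriptions of a
compatible pair are the same inequality. Rotation treats free and forced
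arrows alike, and is invertible because it is a permutation. Finally, the
weights need no calculation, because the arrows of the triangle themselves
become the edges of the tournament.

\end{document}
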